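# Almost-sure verification of copycat populations is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Register protocols, reconfigurable broadcast networks and immediate observation population protocols are models of anonymous agents in which any move can be copied by other agents in the same state. We prove that almost-sure reachability in the first two models is EXPSPACE-complete, and that their cut-offs can be doubly exponential. This closes two gaps left by Bouyer, Markey, Randour, Sangnier and Stan in 2016, and refutes a PSPACE bound claimed in 2022. We also prove that verification of LTL and monadic HyperLTL without the next operator is EXPSPACE-complete in all three models, with hardness for a fixed formula. The lower bounds come from an exact simulation of doubly exponential counters by resources that can only be consumed and refilled.

## 1. Introduction

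### 1.1 Models and problems

A population consists of $N$ identical agents with a finite state set $Q$. A configuration records the number of agents in each state and, if there is a register, its value.

- **Register protocols** [5, 11]. The agents share one register over a finite alphabet. In a step, one agent takes a write $q\xrightarrow{!\mu}q'$, or a read $q\xrightarrow{?\mu}q'$ if the register holds $\mu$.
- **Reconfigurable broadcast networks (RBN)** [9]. The syntax is the same, but there is no register. In a step, one agent takes a $!\mu$ transition, and any set of other agents simultaneously take $?\mu$ transitions.
- **Immediate observation population protocols (IOPP)** [1]. A transition $q\xrightarrow{[r]}q'$ moves one agent from $q$ to $q'$, provided another agent is in $r$.

In the first two models, all $N\ge1$ agents start in a state $q_0$, and the register has a given initial value. An IOPP starts in any configuration of at least two agents supported on a given set $I\subseteq Q$. As usual, we exclude deadlocks by adding idle steps.

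A stochastic scheduler makes the configurations of each size into a finite Markov chain in which every step has positive probability. Fix a target state $q_f$. For register protocols and RBN, whether some agent reaches $q_f$ almost surely is independent of $N$ once $N$ is large enough [5, 4]. The least $N$ from which the answer is constant is the *cut-off*. It is *positive* if that answer is yes, and *negative* otherwise.

For temporal properties we follow Waldburger, Weil-Kennedy, Ganty and Sánchez [18]. A step is labelled by its transition (in an RBN, by the sending transition). An atomic proposition is a set of labels, abbreviating their disjunction. An infinite run is *strongly fair* if, for every configuration it visits infinitely often, every finite run from that configuration occurs in it infinitely often. A configuration satisfies an LTL formula if all strongly fair runs from it do.

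HyperLTL quantifiers range over the strongly fair runs from a configuration. A HyperLTL formula is *monadic* if its quantifier-free part is given as a Boolean combination of LTL formulas that each refer to one run variable. The suffix "∖X" excludes the next operator. *Verification* asks whether every initial configuration satisfies a formula. Its *existential variant* asks whether some initial configuration does.

### 1.2 Previous results

Bouyer et al. [5] proved that deciding the sign of the cut-off of a register protocol is PSPACE-hard and in EXPSPACE. They bounded cut-offs by a double exponential. Their examples have exponential negative cut-offs and linear positive cut-offs. Balasubramanian and Weil-Kennedy [4] transferred the EXPSPACE upper bound to RBN.

Balasubramanian, Guillou and Weil-Kennedy [2] then claimed PSPACE-completeness for both models. Their erratum [3] reports an error in the proof, found by Waldburger, and leaves its repair open.

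For IOPP, well-specification is PSPACE-complete [13]. The main positive result of [18] is that verification of LTL∖X and monadic HyperLTL∖X is in 2-EXPSPACE.

### 1.3 New results

**Theorem 1.** The following hold both for register protocols and for RBN.

(a) Deciding whether the cut-off is positive is EXPSPACE-complete. So is deciding whether $q_f$ is reached almost surely for every $N$.

(b) For every $n$ there are a number $N_n>2^{2^n}$ and two protocols with $O(n)$ states and letters with the following behaviour. The first reaches $q_f$ almost surely exactly when $N\ne N_n$. The second does so exactly when $N<N_n$.

Thus cut-offs of both signs can be doubly exponential. The new part of (a) is the lower bound. Since PSPACE ≠ EXPSPACE, it shows that the PSPACE claim of [2] for this problem is false.

**Theorem 2.** In each of the three models, verification of LTL∖X and verification of monadic HyperLTL∖X are EXPSPACE-complete. Hardness holds for a fixed LTL∖X formula, with the atomic propositions specified as part of the protocol. For IOPP, the same holds for the existential variants.

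An RBN can also compute a predicate by stable consensus [2]. Each state is given an output bit. The protocol is *well specified* if, for each initial configuration, there is a bit $b$ such that in all fair runs all agents eventually output $b$ forever. The usual fairness notion and strong fairness give the same definition here.

**Theorem 3.** (a) Well-specification of RBN is EXPSPACE-complete. (b) An RBN with $O(n^2)$ states computes the predicate $N\ge N_n$.

### 1.4 Method

Copying appears to prevent exact counting, because an operation meant to move one agent may move many. We therefore use a group of agents only as a resource that can be consumed and refilled. Extra moves merely waste the resource. Two observations recover exactness.

First, suppose that two resources have exactly $L$ units left between them, and that a loop consumes exactly $L$ units. Then the loop learns exactly how the units were divided. A loop of length $L$ thus gives an exact counter up to $L$, and hence a loop of length $L^2$.

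Second, failure of almost-sure reachability combines two conditions: some configuration is reachable, and no run from it reaches the target. These conditions can bound the size of each resource from below and from above.

Repeated squaring goes back to Lipton [15], whose construction uses exact increments and decrements. Using agents as consumable tokens, and making every deviation lead to the target, appears in the PSPACE-hardness proof of [5].

## 2. Exact counting with refillable resources

A *pool automaton* is a finite directed graph with an entry location and an exit location. Its edges are labelled `skip`, `use p` or `fill p`, where $p$ ranges over a finite set $P$ of *pools*. This is essentially a one-player consumption game with capacities [6].

Given capacities $c\in\mathbb N^P$, each pool $p$ has a *stock*, initially $c(p)$. The operation `use p` decrements the stock and blocks if it is zero. The operation `fill p` restores it to $c(p)$. A path is *$c$-feasible* if it does not block. Equivalently, for each $p$, every factor of the path without `fill p` contains at most $c(p)$ occurrences of `use p`.

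Let $\mathrm{Cap}(A)$ be the set of $c$ for which $A$ has a $c$-feasible path from entry to exit. Write $|c|=\sum_p c(p)$.

A counter machine has at least one counter, all initially zero, with increments, decrements and zero tests. Say that it *$n$-accepts* if it has an accepting run in which no counter exceeds $2^{2^n}$. Deciding this, with $n$ in unary, is EXPSPACE-hard [14]; see also [10].

**Theorem 4.** From a counter machine $C$ and a unary number $n$, one can construct in polynomial time pool automata $A$ and $T$ of size $O(|C|+n)$ over the same pools, such that for some $c^*$ with $|c^*|\ge2^{2^n}$,
$$
\mathrm{Cap}(A)\setminus\mathrm{Cap}(T)=
\begin{cases}\{c^*\}&\text{if $C$ $n$-accepts,}\\ \emptyset&\text{otherwise.}\end{cases}
$$

We call $c^*(p)$ the *nominal capacity* of $p$. Sections 2.1–2.4 assume nominal capacities, and Section 2.5 enforces them.

### 2.1 Bits and procedures

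A bit $b$ is represented by two pools $b^0,b^1$ of nominal capacity 1. It has value $v$ when $b^v$ has stock 1 and $b^{1-v}$ has stock 0.

- To assign $v$, fill both pools and use $b^{1-v}$.
- To execute `assume b = v`, use $b^v$ and then fill it. This blocks if $b\ne v$, and otherwise changes nothing.

An assignment or case distinction on a bounded number of bits therefore takes a bounded number of edges. A *prologue* sets all bits to zero.

We also allow nonrecursive procedures, with one copy of each procedure's code. Each call site has its own bit, which the caller sets before jumping to the procedure. To return, the procedure chooses one of its call sites, assumes that the corresponding bit is set, clears it, and jumps back. Exactly one choice is possible, since there is no recursion.

Programs using these features compile into pool automata of linear size. The compilation is faithful whenever the bit pools have capacity 1.

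### 2.2 Bags

Put $L_i=2^{2^i}$, so that $L_0=2$ and $L_{i+1}=L_i^2$. A *bag* $X$ of level $i$ consists of four pools $X[0,0],X[0,1],X[1,0],X[1,1]$ of nominal capacity $L_i$, and two private bits $s,z$. It has four operations.

```
clear X:     fill all four pools; z := 1
a := get X:  if z then a := 0
             else { choose a in {0,1}; use X[s,a] }
put X a:     use X[1-s,1-a]
flip X:      fill X[s,0]; fill X[s,1]; s := 1-s; z := 0
```

The bag *holds* $v\in\{0,\dots,L_i\}$ if both pools $X[1-s,\cdot]$ are full and one of the following is true:

- $z=1$ and $v=0$;
- $z=0$, and $X[s,1]$ and $X[s,0]$ have stocks $v$ and $L_i-v$.

After `clear`, the bag holds 0. A *round* is a `get` followed by a `put`. A *sweep* consists of exactly $L_i$ rounds.

**Lemma 5.** Suppose that $X$ has nominal capacities and holds $v$. During the next $L_i$ rounds, no `put` blocks. The sequences that the `get` operations can return are exactly those with at most $v$ ones and at most $L_i-v$ zeros. In particular, a sweep is possible, and every sweep gets exactly $v$ ones. If a sweep puts $w$ ones, then after `flip` the bag holds $w$.

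*Proof.* The operations `get` and `put` use disjoint pools. The claim about `get` follows from the definition of holding $v$. The pools used by `put` both start with stock $L_i$, so no `put` blocks.

After the sweep, $X[1-s,1]$ has been used $L_i-w$ times and $X[1-s,0]$ has been used $w$ times. Their stocks are therefore $w$ and $L_i-w$. The operation `flip` fills the other two pools and exchanges the roles of the two pairs. ∎

### 2.3 Clocks

For $0\le i<n$, take a bag $X_i$ of level $i$. Define the following procedures, where `a` is a scratch bit.

```
Reset_0:      end_0 := 1
Tick_0:       end_0 := 1 - end_0

Reset_{i+1}:  Reset_i; clear X_i; todo_i := 1; ones_i := 1

Tick_{i+1}:   Tick_i
              a := get X_i
              if a = 0 and todo_i then { a := 1; todo_i := 0 }
              put X_i a
              ones_i := ones_i and a
              end_{i+1} := end_i and ones_i
              if end_i then {
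                  if ones_i then clear X_i else flip X_i
                  todo_i := 1; ones_i := 1
              }
```

Apart from bits, `Reset_i` and `Tick_i` touch only $X_0,\dots,X_{i-1}$.

**Lemma 6.** Suppose that the bit pools and the pools of $X_0,\dots,X_{i-1}$ have nominal capacities. Starting with arbitrary stocks in these bags, call `Reset_i` and then call `Tick_i` repeatedly. Between calls, leave their bags and bits untouched, except for `a`. Then any number of calls can be completed. In every execution, the $t$-th call of `Tick_i` returns with $\mathit{end}_i=1$ if and only if $L_i$ divides $t$.

*Proof.* The case $i=0$ is immediate. Assume the lemma for $i$, and divide the calls of `Tick_{i+1}` into consecutive blocks of $L_i$. By induction, $\mathit{end}_i=1$ exactly in the last call of each block. Each block performs one sweep of $X_i$.

Suppose that a block starts with $X_i$ holding $v<L_i$ and with $\mathit{todo}_i=\mathit{ones}_i=1$. The block can be completed by Lemma 5 and induction, since `Tick_i` does not touch $X_i$. Every completion gets $v$ ones and changes exactly one zero into a one. It therefore puts $v+1$ ones.

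If $v+1<L_i$, then $\mathit{end}_{i+1}=0$ after every call of the block, and the next block starts with value $v+1$. If $v+1=L_i$, then $\mathit{end}_{i+1}=1$ after the last call only, and the next block starts with value 0.

The first block starts with value 0. Hence $\mathit{end}_{i+1}=1$ exactly at the multiples of $L_i^2=L_{i+1}$. ∎

### 2.4 Simulating the counter machine

Give each counter of $C$ a bag of level $n$. The program `Sim` calls `Reset_n`, clears these bags, and follows the control graph of $C$ to its accepting state. It implements an instruction on the counter with bag $Y$ as follows, using the one bracketed line that applies.

```
todo := 1
repeat
    Tick_n; a := get Y
    [increment]  if a = 0 and todo then { a := 1; todo := 0 }
    [decrement]  if a = 1 and todo then { a := 0; todo := 0 }
    [zero test]  assume a = 0; todo := 0
    put Y a
until end_n
assume todo = 0; flip Y
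```

Under nominal capacities, Lemma 6 shows that each such loop is one sweep. If $Y$ holds $v$, Lemma 5 gives the following behaviour.

- An increment can finish exactly when $v<L_n$, and yields $v+1$.
- A decrement can finish exactly when $v>0$, and yields $v-1$.
- A zero test can finish exactly when $v=0$, and yields 0.

So, under nominal capacities, `Sim` can finish if and only if $C$ $n$-accepts.

### 2.5 Enforcing the capacities

List the pools as $p_1,\dots,p_k$, with the bit pools first and the bag pools following in order of level. The list includes the bits for the call sites below.

For a bit pool $p$, let `Measure(p)` be the two edges `fill p; use p`. For a pool in a bag of level $i$, let it be the code

```
fill p; Reset_i; repeat { Tick_i; use p } until end_i
```

Define

```
A:  Measure(p_1); ...; Measure(p_k); Sim
T:  choose j; Measure(p_j); use p_j
```

The choice in $T$ is a branching of the graph. In $A$, the prologue is placed after the last bit pool has been measured. In $T$, the branches for bag pools share one initial prologue, and the branches for bit pools have none. Both automata have size $O(|C|+n)$.

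Measuring a bag pool involves only that pool, bits, and bags of smaller level. Lemma 6 therefore gives the following property, which is immediate for bit pools.

> **(M)** Suppose that $c$ agrees with $c^*$ on $p_1,\dots,p_{j-1}$. Then `Measure(p_j)`, at its place in $A$ or $T$, can finish exactly when $c(p_j)\ge c^*(p_j)$. It leaves $p_j$ with stock $c(p_j)-c^*(p_j)$.

*Proof of Theorem 4.* Let $c\in\mathrm{Cap}(A)\setminus\mathrm{Cap}(T)$. We prove $c(p_j)=c^*(p_j)$ by induction on $j$. Since $A$ can finish, (M) gives $c(p_j)\ge c^*(p_j)$. If the inequality were strict, (M) would let branch $j$ of $T$ finish. Thus $c=c^*$.

Under capacities $c^*$, every branch of $T$ blocks by (M). All measurements in $A$ can finish, and `Sim` can finish exactly when $C$ $n$-accepts. Finally, a counter bag has pools of nominal capacity $L_n$, so $|c^*|\ge2^{2^n}$. ∎

From now on, we prefix each pool automaton with edges that fill every pool. This does not change its set $\mathrm{Cap}$.

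## 3. Lower bounds for register protocols and RBN

One protocol serves for both models. We say *send* for $!\mu$ and *receive* for $?\mu$. The letters are $\mathit{nop},\mathit{go},\mathit{ping},\mathit{win}$, and $u_p,f_p$ for each pool $p$. The register initially holds $\mathit{nop}$.

### 3.1 Simulating pools

Pool $p$ consists of the agents in two states, with transitions
$$
\mathit{full}_p\xrightarrow{!u_p}\mathit{empty}_p,\qquad
\mathit{empty}_p\xrightarrow{?f_p}\mathit{full}_p .
$$
An agent called a *leader* follows a pool automaton. An edge $e$ from $\ell$ to $\ell'$ is translated as follows, where the last row uses $e$ as a new state.

| Label of $e$ | Leader transitions |
|---|---|
| `skip` | $\ell\xrightarrow{!\mathit{nop}}\ell'$ |
| `fill p` | $\ell\xrightarrow{!f_p}\ell'$ |
| `use p` | $\ell\xrightarrow{!\mathit{nop}}e\xrightarrow{?u_p}\ell'$ |

**Lemma 7.** Suppose that there is only one leader and that no agent leaves a pool.

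(i) If each pool $p$ has at most $c(p)$ agents throughout, every path that the leader follows is $c$-feasible.

(ii) If each pool $p$ has exactly $c(p)$ agents, the leader can follow any $c$-feasible path from the entry.

*Proof.* (i) Take a factor of the path with no `fill p` and with $t\ge1$ edges labelled `use p`. Consider the interval from the leader's $!\mathit{nop}$ on the first of these edges to its $?u_p$ on the last.

Nobody sends $f_p$ in this interval. In the register model, the first $!\mathit{nop}$ also erases any earlier $f_p$. So no agent returns from $\mathit{empty}_p$ to $\mathit{full}_p$, and $u_p$ is sent at most $c(p)$ times.

Each of the $t$ edges needs its own sending of $u_p$. This is clear for RBN. For a register, it holds because the leader overwrites the register before each read. Hence $t\le c(p)$.

(ii) At `fill p`, let all agents in $\mathit{empty}_p$ receive $f_p$. At `use p`, let exactly one agent send $u_p$. After the initial fills, the number of agents in $\mathit{full}_p$ always equals the stock of $p$. ∎

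### 3.2 The protocol

Translate the automata $A$ and $T$ of Theorem 4 in this way. Call the resulting states *$A$-states* and *$T$-states*. Together with two new states $h,h'$, they are the leader states. Add the states $q_0,q_f$ and the following transitions.

1. **Choosing a role.** From $q_0$, an agent can send $\mathit{go}$ and move to the entry of $A$. It can also receive $\mathit{go}$ and move to any $\mathit{full}_p$.
2. **Testing.** By sending $\mathit{nop}$, an agent can move from the exit of $A$ to $h$, from $h$ to the entry of $T$, and from any $T$-state to $h$.
3. **Detecting two leaders.** We add $h\xrightarrow{!\mathit{ping}}h'\xrightarrow{!\mathit{nop}}h$ and $h\xrightarrow{?\mathit{ping}}q_f$.
4. **Reaching the target.** By sending $\mathit{nop}$, an agent can move to $q_f$ from $q_0$, from any $A$-state, and from the exit of $T$.
5. **Loops.** We add $q_f\xrightarrow{!\mathit{win}}q_f$. To meet the syntactic conventions of [5], we also add $q\xrightarrow{?\mu}q$ for all $q$ and $\mu$.

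**Lemma 8.** With $N$ agents, $q_f$ is reached with probability less than 1 if and only if $N=1+|c|$ for some $c\in\mathrm{Cap}(A)\setminus\mathrm{Cap}(T)$.

*Proof.* Call a configuration *dead* if no configuration with an agent in $q_f$ is reachable from it. The Markov chain is finite, and agents never leave $q_f$. So the probability is less than 1 exactly when a dead configuration is reachable.

Consider a run to a dead configuration. By item 4, that configuration has no agent in $q_0$, in $q_f$, or in an $A$-state. Some agent must have sent $\mathit{go}$, so there is a leader. If there were two, both could move to $h$, and one could receive the other's $\mathit{ping}$. Hence there is exactly one.

Let $c$ be the vector of final pool sizes, so that $N=1+|c|$. A leader can abandon its role only by entering $q_f$, and pool agents never change roles. Thus the run never had a second leader or larger pools. The leader went through $A$ from entry to exit, so $c\in\mathrm{Cap}(A)$ by Lemma 7(i). If $c\in\mathrm{Cap}(T)$, the leader could return to $h$, go through $T$ by Lemma 7(ii), and enter $q_f$. Therefore $c\notin\mathrm{Cap}(T)$.

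Conversely, let $c\in\mathrm{Cap}(A)\setminus\mathrm{Cap}(T)$ and $N=1+|c|$. One agent sends $\mathit{go}$. The others receive it and form pools of sizes $c$. The leader goes through $A$ and moves to $h$.

This configuration is dead. The leader cannot return to an $A$-state, and by Lemma 7(i) it cannot reach the exit of $T$. Nor can it receive $\mathit{ping}$ in $h$. In an RBN, no other agent sends that letter. In the register model, the register holds $\mathit{ping}$ only while the leader is in $h'$. ∎

For a second protocol, add a state $\mathit{idle}$ with only receive loops, and the transition $q_0\xrightarrow{?\mathit{go}}\mathit{idle}$. Idle agents affect nothing, so the same proof gives Lemma 8 with $N\ge1+|c|$ in place of equality.

*Proof of Theorem 1(b) and of hardness in Theorem 1(a).* Consider the second protocol. If $C$ does not $n$-accept, it reaches $q_f$ almost surely for every $N$. Otherwise, it fails to do so exactly when $N\ge1+|c^*|$. Since EXPSPACE is closed under complement, both problems in (a) are EXPSPACE-hard.

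For (b), let $C$ be a one-counter machine that accepts immediately, put $N_n=1+|c^*|$, and take the two protocols above. ∎

In these protocols, all strongly fair runs contain the $!\mathit{win}$ transition exactly when no dead configuration is reachable. This proves hardness in Theorem 2 for register protocols and RBN, with the formula $\mathsf F\,\mathit{win}$.

## 4. The lower bound for immediate observation

For IOPP, we let the formula check that a pool agent moves at each `use` edge.

The leader states are $h$, the locations of $A$ and $T$, and one state for each of their edges. The other states are $\mathit{full}_p$ and $\mathit{empty}_p$. The initial states are $h$ and all $\mathit{full}_p$.

A *free move* $q\to q'$ stands for the transitions $q\xrightarrow{[r]}q'$ for all states $r$. It is always available to an agent in $q$. The transitions and atomic propositions are as follows.

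- Each edge $e$ from $\ell$ to $\ell'$ gives free moves $\ell\to e$ and $e\to\ell'$. If $e$ is a `use` edge, they belong to $\mathit{open}$ and $\mathit{close}$, respectively.
- An edge $e$ labelled `use p` gives $\mathit{full}_p\xrightarrow{[e]}\mathit{empty}_p$, which belongs to $\mathit{pay}$.
- An edge $e$ labelled `fill p` gives $\mathit{empty}_p\xrightarrow{[e]}\mathit{full}_p$.
- There are free moves from $h$ to the entries of $A$ and $T$. They form $\mathit{start}$.
- There are free moves to $h$ from all other leader states. Those from the exit of $A$ form $\mathit{yes}$, and those from the exit of $T$ form $\mathit{no}$.
- There are loops $q\xrightarrow{[r]}q$ for all $q,r$. Those in which both $q$ and $r$ are leader states form $\mathit{dup}$.

Define the fixed formulas
$$
\begin{aligned}
\mathit{cheat}&=\mathit{open}\wedge(\neg\mathit{pay}\ \mathsf U\ \mathit{close}),\\
H_x&=\mathsf F\big(\mathit{start}\wedge(\neg\mathit{cheat}\ \mathsf U\ x)\big)\qquad(x\in\{\mathit{yes},\mathit{no}\}),\\
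\psi&=\mathsf G\neg\mathit{dup}\ \wedge\ H_{\mathit{yes}}\ \wedge\ \neg H_{\mathit{no}}.
\end{aligned}
$$

**Lemma 9.** A strongly fair run from an initial configuration satisfies $\psi$ if and only if that configuration has exactly one leader and its vector $c$ of pool sizes lies in $\mathrm{Cap}(A)\setminus\mathrm{Cap}(T)$.

*Proof.* The number of leaders and the pool sizes are invariant. With no leader, $H_{\mathit{yes}}$ fails. With two or more, a $\mathit{dup}$ transition is always enabled, and fairness makes one occur. So assume there is exactly one leader. We show that $H_{\mathit{yes}}$ holds exactly when $c\in\mathrm{Cap}(A)$. The argument for $H_{\mathit{no}}$ and $T$ is identical.

Suppose that $H_{\mathit{yes}}$ holds. Take a witnessing $\mathit{yes}$ and the last $\mathit{start}$ before it. Between them, the leader follows a path through $A$ from entry to exit, and $\mathit{cheat}$ never holds. Hence a payment occurs during each visit to a `use p` edge. Since the leader is unique, that payment empties an agent of pool $p$. Such agents become full again only while the leader is on a `fill p` edge. The path is therefore $c$-feasible.

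Conversely, let $c\in\mathrm{Cap}(A)$, and take a configuration visited infinitely often. From it, the leader can return to $h$, start $A$, follow a $c$-feasible path to the exit, and take a $\mathit{yes}$ transition. Along this path, let the whole pool refill at each `fill` edge, and let exactly one agent pay at each `use` edge. By strong fairness, this finite run occurs. Each $\mathit{open}$ in it is immediately followed by $\mathit{pay}$, so it witnesses $H_{\mathit{yes}}$. ∎

By Theorem 4, some initial configuration satisfies $\psi$ exactly when $C$ $n$-accepts. All initial configurations satisfy $\neg\psi$ exactly when it does not. This proves the remaining lower bounds in Theorem 2.

## 5. Upper bounds

We use the blind sets of [18], where a doubly exponential blindness bound is proved for IOPP. A general framework of copycat systems appears in [17]. We give a short direct proof of a doubly exponential bound for all three models. It combines Rackoff's separation of small and large quantities [16] with the support abstraction of [9].

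### 5.1 Blind sets

Consider a system with $m=|Q|$ agent states and a set $D$ of $M$ global states. For now, $D$ is the register alphabet or a singleton. Give the agents names from a finite set $Z$, so that a step has the form $(d,s)\xrightarrow{a}(d',s')$ with $s,s':Z\to Q$. All three models have the following property.

> **(Copy)** Each step $(d,s)\xrightarrow{a}(d',s')$ has a set of at most two *essential* agents with this property. For every finite set $Y$ and every map $\pi:Y\to Z$ whose image contains the essential agents, there is a run from $(d,s\circ\pi)$ to $(d',s'\circ\pi)$ labelled by a word in $a^+$.

For a register protocol, the acting agent is essential, and its copies take its transition in succession. For an IOPP, the observer and the observed agent are essential, and the copies of the observer act in succession. For an RBN, the sender is essential. One copy sends to all copies of the receivers, and the other copies then send to nobody. An idle step involving no agent needs no essential agent.

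The *type* of an agent in a finite run is the pair of its first and last states. The *matrix* $g\in\mathbb N^{Q\times Q}$ of the run counts the agents of each type. Let $R_{d,d'}$ be the set of matrices of runs from global state $d$ to global state $d'$. Write $\mathbf 1_\tau$ for the unit matrix of type $\tau$. Put
$$
b_0=0,\qquad b_{j+1}=2M(b_j+2)^{m^3},\qquad B=b_{m^2+1}.
$$
Then $\log B\le(1+\log M)\,2^{\mathrm{poly}(m)}$.

**Lemma 10.** Assume (Copy), and let $g\in R_{d,d'}$.

(i) If $g(\tau)\ge1$, then $g+\mathbf 1_\tau\in R_{d,d'}$.

(ii) If $g(\tau)>B$, then $g-\mathbf 1_\tau\in R_{d,d'}$.

*Proof.* For (i), add a copy of an agent of type $\tau$ and apply (Copy) to every step.

For (ii), one of the $m^2+1$ disjoint intervals $(b_j,b_{j+1}]$, $0\le j\le m^2$, contains no entry of $g$. Fix such a $j$. Call a type $\sigma$ *small* if $g(\sigma)\le b_j$, and *large* if $g(\sigma)>b_{j+1}$. The type $\tau$ is large.

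Take a run with matrix $g$. Its *snapshot* at a given time records:

- the global state;
- for each small type, the number of its agents in each state;
- for each large type, the set of states that its agents occupy.

There are at most $M(b_j+2)^{m^3}=b_{j+1}/2$ snapshots. Erase cycles from the sequence of snapshots. This leaves snapshots $S_0,\dots,S_r$, with $r<b_{j+1}/2$, where $S_0$ and $S_r$ are the original first and last snapshots. For each $i$, select a step of the original run that leads from $S_{i-1}$ to $S_i$.

A *thread* of type $\sigma$ is a sequence $y_0,x_1,y_1,\dots,x_r,y_r$. Here $y_i$ is a state occupied by type $\sigma$ in $S_i$, and $x_i$ is an agent of type $\sigma$ that is in $y_{i-1}$ before the $i$-th selected step and in $y_i$ after it. The form of $S_0$ and $S_r$ forces $(y_0,y_r)=\sigma$.

For a small type $\sigma$, the counts agree between consecutive selected steps. We can therefore form $g(\sigma)$ threads that together use each agent of that type exactly once in each step.

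For a large type, the sets of occupied states agree between consecutive selected steps. So any agent of that type, in any selected step, extends in both directions to a thread. Choose one thread for each occurrence of an essential agent of a large type, and one more thread for each large type. Each large type receives between 1 and $2r+1<b_{j+1}$ threads.

Take all these threads, with multiplicity, as a new population. Apply (Copy) to the $i$-th selected step, mapping each thread to its agent $x_i$. The resulting runs concatenate into a run from $d$ to $d'$. Its matrix equals $g$ on small types, and is positive and strictly smaller than $g$ on large types. By (i), we can increase it to $g-\mathbf 1_\tau$. ∎

A set $U$ of configurations is *$K$-blind* if, whenever $\gamma(q)\ge K$,
$$(d,\gamma)\in U\iff(d,\gamma+q)\in U,$$
where $\gamma+q$ has one more agent in $q$. Boolean combinations of $K$-blind sets are $K$-blind. Write $\mathrm{pre}^*(U)$ for the set of configurations that can reach $U$.

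**Lemma 11.** Assume (Copy). If $U$ is $K$-blind, then $\mathrm{pre}^*(U)$ is $m\max(K,B)$-blind.

*Proof.* Put $H=\max(K,B)$, and let $\gamma(q)\ge mH$.

Suppose that $(d,\gamma)$ reaches $(d',\gamma')\in U$ with matrix $g$. Some $q'$ has $g(q,q')\ge H$. By Lemma 10(i), $(d,\gamma+q)$ reaches $(d',\gamma'+q')$. This lies in $U$ because $\gamma'(q')\ge K$.

Suppose instead that $(d,\gamma+q)$ reaches $(d',\gamma')\in U$ with matrix $g$. Some $q'$ has $g(q,q')>H$. By Lemma 10(ii), $(d,\gamma)$ reaches $(d',\gamma'-q')$. This lies in $U$ because $\gamma'(q')>K$. ∎

### 5.2 Temporal formulas

**Lemma 12.** Let $\theta$ be an LTL∖X formula.

(i) Some strongly fair run from a configuration satisfies $\theta$ if and only if $\theta$ has positive probability from that configuration.

(ii) The set of these configurations is $K$-blind for some $K$ with $\log K\le2^{\mathrm{poly}}$, where the polynomial is in the sizes of the protocol and of $\theta$.

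*Proof.* There is a deterministic Rabin automaton for $\theta$ of doubly exponential size [12]. Modify it to remember the last letter and to ignore immediate repetitions of that letter. In the new automaton, all words in $a^+$ have the same effect as $a$.

The set of states that the new automaton visits infinitely often determines whether the input satisfies $\theta$. To see this, recall that $\theta$ is invariant under stuttering. If the input is not eventually constant, the set has at least two elements, and we apply the Rabin condition to its projection. Otherwise it is a singleton $\{(t,a)\}$, and we ask whether the original automaton accepts $a^\omega$ from $t$. Call the sets corresponding to satisfaction *accepting*.

Form the product of the system with the new automaton. It satisfies (Copy), with the automaton state included in the global state.

As in [18], the lift of a strongly fair run enters a bottom strongly connected component (BSCC) of the product and visits all its vertices infinitely often. We recall the argument. Let $\kappa$ be a configuration that the run visits infinitely often. By fairness, every finite run from $\kappa$ extends to a cycle at $\kappa$. So for each automaton state $t$, there is a cycle $w_t$ at $\kappa$ whose lift from $(\kappa,t)$ enters a BSCC and visits all its vertices.

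Build one cycle $w$ by treating the automaton states in turn. When treating $t$, let $(\kappa,t')$ be the end of the lift of the current cycle from $(\kappa,t)$, and append $w_{t'}$. From every $(\kappa,t)$, the lift of $w$ then enters a BSCC and visits all its vertices. Since $w$ occurs infinitely often in the run, the claim follows.

A random run is strongly fair almost surely, and every finite run has positive probability. Both conditions in (i) are therefore equivalent to reachability of a BSCC whose set of automaton states is accepting.

For (ii), let $E_F$ be the set of product configurations from which the reachable automaton states are exactly those in $F$. It is a Boolean combination of sets $\mathrm{pre}^*(U)$ with $U$ 0-blind, so it is $mB$-blind. A BSCC with automaton state set $F$ is reachable exactly from
$$
\mathrm{pre}^*\Big(\,\overline{\mathrm{pre}^*\big(\overline{E_F}\big)}\,\Big),
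$$
where bars denote complements. By Lemma 11, this set is $m^3B$-blind. Take the union over accepting $F$, and fix the automaton state to be the initial one. The bound follows because $\log M$ is at most exponential for the product. ∎

The algorithm never constructs this automaton. It uses instead a theorem of Courcoubetis and Yannakakis [7, Section 3.1]: *whether an LTL formula has positive probability in a finite Markov chain can be decided in space polynomial in the size of the formula and in the logarithm of the size of the chain.*

*Proof of the upper bounds in Theorems 1 and 2.* Consider a monadic formula with LTL components $\varphi_1,\dots,\varphi_r$. The *profile* of a run is the vector of truth values of these components on it. For $\nu\in\{0,1\}^r$, let $\theta_\nu$ be the LTL∖X formula stating that the profile is $\nu$. It has linear size.

The truth of the monadic formula at a configuration depends only on the set of profiles of its strongly fair runs. Given this set, we evaluate the formula by letting its quantifiers range over profiles.

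By Lemma 12(ii), a single $K\ge3$ with exponentially many bits works for all $\theta_\nu$. Truncating all counts of an initial configuration at $K$ preserves its set of profiles and leaves it initial. So it suffices to enumerate the initial configurations with counts at most $K$.

For each such configuration and each $\nu$, apply Lemma 12(i) and the theorem of [7]. Record step labels in the states of the Markov chain. The chain has doubly exponentially many states, each described by exponentially many bits, and its edges can be recomputed in exponential space whenever needed. The whole procedure therefore uses exponential space, for both the universal and the existential variant.

For Theorem 1(a), replace the outgoing transitions of $q_f$ by a sending loop labelled $\mathit{win}$. Almost-sure reachability becomes the property $\mathsf F\,\mathit{win}$. The sign of the cut-off is the answer for $N=K$. ∎

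The double exponential in Lemma 12, and in the corresponding bound of [18], is necessary even for a fixed formula. Apply Section 4 to the machine that accepts immediately. The resulting IOPP has $O(n)$ states, and exactly one initial configuration satisfies $\psi$. That configuration has $2^{2^n}$ agents in some state.

## 6. Computing by consensus in RBN

*Proof of Theorem 3(a).* Take the protocol of Section 3.2 and add $q\xrightarrow{?\mathit{win}}q_f$ for every state $q$. Give output 1 to $q_f$ only. This changes neither the dead configurations nor their reachability.

Every BSCC now consists either of dead configurations, where all outputs are 0, or of the configuration with all agents in $q_f$. The latter is reachable for every $N$. So the protocol is well specified exactly when no dead configuration is reachable. By Lemma 8 and Theorem 4, deciding this is EXPSPACE-hard.

For the upper bound, let $U_b$ be the 1-blind set of configurations in which all agents output $b$. Put $V_b=\overline{\mathrm{pre}^*(\overline{U_b})}$. All fair runs from a configuration converge to $b$ exactly when it lies outside $\mathrm{pre}^*\big(\overline{\mathrm{pre}^*(V_b)}\big)$. By Lemma 11, it suffices to check initial configurations with counts at most $m^3B$. By Savitch's theorem, the three nested reachability tests use exponential space. ∎

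*Proof of Theorem 3(b).* The protocol guesses pool sizes and restarts when it finds the guess to be wrong. Czerner [8] uses this strategy for general population protocols.

Take the pools $p_1,\dots,p_k$ for the machine that accepts immediately, and add a spare pool $p_{k+1}$. For $1\le j\le k+1$, let $A_j$ be the prefix of $A$ that measures $p_1,\dots,p_{j-1}$. Let $T_j$ choose among the following branches:

- `Measure(p_i); use p_i`, for $i<j$;
- if $j\le k$, also `Measure(p_j)`, and `use p_i` for each $i>j$.

These automata reuse the bits and prologues of $A$ and $T$, and begin by filling all pools. Each has size $O(n)$.

Put $G_j=\mathrm{Cap}(A_j)\setminus\mathrm{Cap}(T_j)$. By (M) and the induction in Theorem 4, a vector $c$ lies in $G_j$ exactly when it agrees with $c^*$ on $p_1,\dots,p_{j-1}$ and, if $j\le k$,
$$
c(p_j)<c^*(p_j),\qquad c(p_i)=0\quad(i>j).
$$
Hence every natural number equals $|c|$ for some $j$ and some $c\in G_j$. For $c\in G_j$, we have $|c|\ge|c^*|$ exactly when $j=k+1$. Put $o_{k+1}=1$, and $o_j=0$ for $j\le k$.

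Translate all these automata as in Section 3.1, and let pool agents also store an output bit. Add leader states $q_0$ and $h_1,\dots,h_{k+1}$, so that all agents now start as leaders. Add the following transitions.

- There is a loop $q_0\xrightarrow{!\mathit{go}}q_0$. Any agent that receives $\mathit{go}$ moves to an arbitrary pool.
- By sending $\mathit{nop}$, a leader can move from $q_0$ to the entry of any $A_j$, from any $A_j$-state to $q_0$, and from the exit of $A_j$ to $h_j$.
- By sending $\mathit{nop}$, it can move from $h_j$ to the entry of $T_j$, from any $T_j$-state to $h_j$, and from the exit of $T_j$ to $q_0$.
- There are transitions $h_j\xrightarrow{!\mathit{ping}}h_j$ and $h_j\xrightarrow{?\mathit{ping}}q_0$.
- A loop at $h_j$ sends the bit $o_j$. Pool agents that receive it adopt it as their output.

The state $h_j$ and the $T_j$-states output $o_j$. Other leader states output 0. There are $O(n^2)$ states in total.

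Only $\mathit{go}$ changes roles, and its sender remains a leader. So there is always a leader. Call a configuration *locked* if no continuation of it has an agent in $q_0$.

From every reachable configuration, a locked one is reachable. Indeed, if the configuration is not locked, bring a leader to $q_0$. Let it send $\mathit{go}$ to all other agents, forming pools with sizes $c\in G_j$, where $|c|=N-1$. It then goes through $A_j$ and enters $h_j$. By Lemma 7(i), the result is locked.

Now consider any reachable locked configuration. Each leader is in some $h_j$ or some $T_j$-state. There is only one leader, since two could exchange a $\mathit{ping}$. Let $j$ be its index, and let $c$ be the vector of pool sizes.

Since the last $\mathit{go}$, or since the start if there was none, all roles have been fixed. During that time the leader went from $q_0$ through $A_j$, so $c\in\mathrm{Cap}(A_j)$ by Lemma 7(i). As the configuration is locked, Lemma 7(ii) gives $c\notin\mathrm{Cap}(T_j)$. Thus $c\in G_j$, and $o_j=1$ exactly when $N\ge1+|c^*|=N_n$.

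The leader can now move to $h_j$ and send $o_j$ to all other agents. After that, no output ever changes. A stable correct consensus is therefore reachable from every reachable configuration, and every fair run reaches one. ∎
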